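# The phantom number of a finite group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be a field of characteristic $p$ and cardinality $\aleph_t$, and let $G$ be a finite group of $p$-rank $r\ge1$. We study the least $n$ such that every composite of $n$ phantom maps of $kG$-modules factors through a projective module. We prove that $n$ is bounded by a function of $r$ alone, and that $n\ge\min\{t+2,\lfloor 2r(1-1/p)\rfloor\}$. If the Sylow $p$-subgroup is abelian of type $(q_1,\dots,q_r)$ with $\sum 1/q_i\le 1/2$, then $n=\min\{t+2,2r-1\}$. If it is an elementary abelian $2$-group, then $n=\min\{t+2,r\}$.

## Introduction

**1.** Fix a finite group $G$ and a field $k$ whose characteristic $p$ divides $|G|$. A map $M\to N$ in the stable category of all $kG$-modules is *phantom* if its composite with every map from a finite-dimensional module to $M$ is zero. The phantom maps form an ideal $\Phi$. Put
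$$\operatorname{ph}(kG):=\inf\{n:\Phi^n=0\}.$$
Benson and Gnacadja asked whether this number is bounded as $k$ varies [BG, Question 5.2.3], and Fu and Herzog proved that it is [FH]. The least bound is the *phantom number* of $G$. Its size has remained open.

**Problem.** *Find $\operatorname{ph}(kG)$. In particular, which invariant of $G$ controls it, and how does it depend on the cardinality of $k$?*

**2.** Over a countable field one has $\Phi^2=0$. Benson [B] found group algebras over uncountable fields with $\Phi^2\neq0$. We know of no published example with $\Phi^3\ne0$.

In the other direction, Benson and Gnacadja showed that $\Phi^6=0$ for $\mathbb Z/4\times\mathbb Z/2$. The general bound of Fu and Herzog is the Loewy length of $kG$ minus one. It is unbounded even on cyclic groups, for which $\Phi=0$.

**3.** The *$p$-rank* of $G$ is the largest $r$ such that $G$ contains $(\mathbb Z/p)^r$. For infinite $k$ we define the ordinal $t$ by $|k|=\aleph_t$. Our first result says that the $p$-rank is the controlling invariant.

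**Theorem 4.** *There is a function $\beta\colon\mathbb N\to\mathbb N$, independent of $p$, such that for every group $G$ of $p$-rank $r\ge1$ and every infinite field $k$ of characteristic $p$,*
$$\min\{t+2,\ \lfloor 2r(1-1/p)\rfloor\}\ \le\ \operatorname{ph}(kG)\ \le\ \min\{t+2,\ \beta(r)\}.$$

Since $2r(1-1/p)\ge r$, a class of groups of prime power order has bounded phantom number if and only if it has bounded rank. The second result gives exact values.

**Theorem 5.** *Let $k$ be infinite, and let $P$ be a Sylow $p$-subgroup of $G$.*

(a) *If $P\cong\prod_{i=1}^r\mathbb Z/q_i$ with $\sum 1/q_i\le1/2$, then $\operatorname{ph}(kG)=\min\{t+2,\,2r-1\}$.*

(b) *If $P\cong(\mathbb Z/2)^r$, then $\operatorname{ph}(kG)=\min\{t+2,\,r\}$.*

We use the two known upper bounds.

**Proposition 6.** (a) (Gruson–Jensen [GJ], Benson–Gnacadja [BG]) *If $t$ is finite, then $kG$ has pure global dimension at most $t+1$, and hence $\Phi^{t+2}=0$.*

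(b) (Fu–Herzog [FH]) *If the radical $J$ of $kG$ satisfies $J^\ell=0$, then $\Phi^{\ell-1}=0$.*

Our lower bounds come from algebraic families of modules, of the kind that Oppermann [Op] introduced to bound representation dimension. A counting argument of Kuratowski [K] converts such a family into a non-zero composite of phantom maps. The underlying link between the cardinality of a field and Ext groups of flat modules goes back to Osofsky [Os] and Gruson [G]. Our upper bounds adapt a method of Auslander [A].

## Lemmas

**7.** Let $\Sigma$ be the suspension of the stable category, so that $\operatorname{Ext}^n(M,N)=\underline{\operatorname{Hom}}(M,\Sigma^nN)$ for $n\ge1$. Unadorned tensor products are over $k$.

Let $h(M)$ be the least $n$ such that every composite of $n$ phantom maps starting at $M$ is zero. This number is unchanged by $\Sigma$ and does not increase on passing to a direct summand. It is at most $1$ for a direct sum of finite-dimensional modules.

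For a triangle $M'\to M\to M''\to\Sigma M'$ we have $h(M)\le h(M')+h(M'')$, as in the ghost lemma [Ch]. Indeed, a composite of $h(M')$ phantom maps starting at $M$ factors through $M''$, and $h(M'')$ further phantom maps kill it. Consequently,
$$h(M)\le\sum_i h(X_i)\quad\text{if}\quad 0\to X_\ell\to\dots\to X_0\to M\to0\ \text{ is exact}.\tag{7.1}$$

**Lemma 8.** *If $H\le G$, then $\operatorname{ph}(kH)\le\operatorname{ph}(kG)$. Equality holds if the index of $H$ is prime to $p$.*

*Proof.* Induction and restriction are adjoint on both sides and preserve finite-dimensional modules. Hence they preserve phantom maps. Induction is faithful on the stable category, because the identity functor is a summand of $\operatorname{Res}\circ\operatorname{Ind}$. If the index is prime to $p$, restriction is faithful by transfer. ∎

**9.** Put $R=k[z_1,\dots,z_n]$. A *family with $n$ parameters* is a module $L=V\otimes R$ with an $R$-linear action of $G$, where $\dim_kV<\infty$. For $a\in k^n$, let $k_a$ be the residue field at $a$ and put $L_a=L\otimes_Rk_a$.

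The module $R/((z_i-a_i)^2,\ z_j-a_j:j\ne i)$ is a self-extension of $k_a$. The exact functor $L\otimes_R-$ takes its class to a class $\kappa_i(a)\in\operatorname{Ext}^1_{kG}(L_a,L_a)$. These classes anticommute, since their preimages do. We call $L$ *non-degenerate* if
$$\kappa(a):=\kappa_1(a)\cdots\kappa_n(a)\neq0\qquad\text{for all }a\in k^n.$$
Setting some of the parameters equal to zero in a non-degenerate family gives a non-degenerate family.

**Lemma 10.** *Suppose that there is a non-degenerate family with $n\ge1$ parameters and that $|k|\ge\aleph_{n-1}$. Then $\Phi^n\neq0$.*

*Proof.* Choose $A_i\subseteq k$ with $|A_i|=\aleph_{i-1}$, and put $A=A_1\times\dots\times A_n$. Let
$$F_i=k[z_i]\oplus\bigoplus_{\alpha\in A_i}k\cdot(z_i-\alpha)^{-1}\ \subseteq\ k(z_i),\qquad F=F_1\otimes\dots\otimes F_n .$$
Each $F_i$ is a torsion-free $k[z_i]$-module, so $F$ is flat over $R$. There is a quotient map
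$$\rho\colon F\to\bigotimes_i\bigl(F_i/k[z_i]\bigr)=\bigoplus_{a\in A}k_a=:T .$$
Let $\tau_a\in\operatorname{Ext}^n_R(k_a,k_a)$ be the product of the $n$ self-extensions in Section 9, and put $\xi=(\bigoplus_a\tau_a)\circ\rho\in\operatorname{Ext}_R^n(F,T)$. Put $M=L\otimes_RF=V\otimes F$, and let
$$\eta\in\operatorname{Ext}^n_{kG}\Bigl(M,\bigoplus_{a\in A}L_a\Bigr)$$
be the image of $\xi$.

We first show that $\eta\in\Phi^n$. The syzygies of $F$ are flat. So $\xi$ is a Yoneda product of $n$ short exact sequences, each ending in a flat module $C$. By Lazard's theorem, $C$ is a filtered colimit of finite free modules. Hence any map from a finite-dimensional $kG$-module to $L\otimes_RC$ factors through the map induced by some $R^m\to C$. The sequence splits after pullback to $R^m$. Thus $L\otimes_R-$ turns each of the $n$ sequences into a phantom map.

It remains to show that $\eta\ne0$. Let $P_\bullet$ be a resolution of $k$ by finite-dimensional projective $kG$-modules, with differential $\partial$. Represent $\kappa(a)$ by a cocycle $c_a\colon P_n\otimes L_a\to L_a$, and write $\rho_a\colon M\to L_a$ for the map induced by $\rho$. If $\eta=0$, there is a $kG$-linear map
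$$\psi=(\psi_a)\colon P_{n-1}\otimes M\to\bigoplus_{a\in A} L_a\quad\text{with}\quad \psi_a\circ(\partial\otimes1)=c_a\circ(1\otimes\rho_a).\tag{10.1}$$

Let $W$ be the $kG$-submodule of $L$ generated by $V\otimes1$. It is finite-dimensional, so its elements have degree at most some $D$ in each variable. Put
$$M_a=W\cdot\prod_i(z_i-a_i)^{-1}\subseteq M .$$
This is a $kG$-submodule, and $\rho_a$ maps it onto $L_a$.

Let $U_j$ be the space of polynomials in $z_j$ of degree at most $D$, and put $U'_j=U_j+k\cdot(z_j-a_j)^{-1}$. Then $M_a\subseteq V\otimes U_1'\otimes\dots\otimes U_n'$. Hence the kernel of $M_a\to L_a$ lies in $\sum_iW_i(a)$, where
$$W_i(a)=V\otimes U'_1\otimes\dots\otimes U_i\otimes\dots\otimes U'_n .$$
The space $W_i(a)$ is finite-dimensional and does not depend on $a_i$. Since $\psi$ takes values in a direct sum, the set
$$S_i(a)=\{b\in A:\ \psi_b(P_{n-1}\otimes W_i(a))\neq0\}$$
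is finite, and it does not depend on $a_i$.

By the Sublemma below, some $a$ lies in none of the sets $S_i(a)$. For this $a$, the restriction of $\psi_a$ to $P_{n-1}\otimes M_a$ factors through $P_{n-1}\otimes L_a$. By (10.1), $c_a$ is then a coboundary. This contradicts $\kappa(a)\ne0$. ∎

**Sublemma** (cf. [K]). *Let $A=\prod_{i=1}^nA_i$ with $|A_i|=\aleph_{i-1}$. For each $i$ and each $a\in A$, let $S_i(a)\subseteq A$ be a finite set that does not depend on $a_i$. Then there is an $a$ with $a\notin S_i(a)$ for all $i$.*

*Proof.* Choose $a_n,a_{n-1},\dots,a_1$ in this order. Once $a_{i+1},\dots,a_n$ are fixed, the union of the sets $S_i(a)$ over all values of $a_1,\dots,a_{i-1}$ has cardinality less than $\aleph_{i-1}$. Take for $a_i$ an element of $A_i$ that is not the $i$th coordinate of a point of this union. ∎

**11.** In the next two lemmas $G=\prod_{i=1}^r\mathbb Z/q_i$, where $1<q_1\le\dots\le q_r$ are powers of $p$. Put $\sigma=\sum1/q_i$. We have
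$$kG=\bigotimes_i\Lambda_i,\qquad\Lambda_i=k[x_i]/(x_i^{q_i}).$$
The cohomology of the $i$th factor is free over $k[y_i]$ with basis $1,u_i$, where $u_i$ has degree $1$ and $y_i$ has degree $2$.

For odd $p$, the following is a special case of a theorem of Carlson [Ca].

**Lemma 12.** *Let $\zeta$ be a non-zero linear combination of the $y_i$, and form a triangle*
$$\Sigma^{-2}k\xrightarrow{\ \zeta\ }k\xrightarrow{\ \iota\ }D\xrightarrow{\ \pi\ }\Sigma^{-1}k .$$
*Then $\zeta\otimes 1_D\colon D\to\Sigma^2D$ is zero.*

*Proof.* Embed $G$ in $G'=\prod\mathbb Z/pq_i$. Restriction sends the classes $u_i$ of $G'$ to zero and, with suitable normalization, its classes $y_i$ to those of $G$. So the triangle is the restriction of a similar triangle over $G'$, and restriction kills $H^3(G',k)$.

Work over $G'$. Since $(\zeta\otimes1_D)\iota=\iota\zeta=0$, we have $\zeta\otimes1_D=\varphi\pi$ for some $\varphi\colon\Sigma^{-1}k\to\Sigma^2D$. The class $\pi\varphi\in H^2(G',k)$ is killed by the non-zero-divisor $\zeta$, so it vanishes. Hence $\varphi=\iota\theta$ with $\theta\in H^3(G',k)$. Now restrict to $G$. ∎

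**Lemma 13.** *There is a non-degenerate family of $kG$-modules with $2r-1-\lceil2\sigma\rceil$ parameters.*

*Proof.* We combine automorphisms of $kG$ with Koszul objects. The latter were used for dimension bounds in [BIKO].

*The blocks.* Cut $1,\dots,r$ into consecutive blocks, closing a block as soon as its sum of the numbers $1/q_i$ reaches $1$. The sum cannot overshoot, because each partial sum is a multiple of the next term. So all blocks, except possibly the last, have sum $1$. Call a block *long* if its sum exceeds $1/2$, and *short* otherwise. Then
$$2\cdot\#\{\text{long blocks}\}+\#\{\text{short blocks}\}=\lceil2\sigma\rceil .$$

Call the last index of a block its *head*, and write $i^*$ for the head of the block containing $i$. Let $I$ be the set of indices that are not heads. Let $J$ consist of $I$ and the head of the short block, if there is one. A long block has at least two elements, so $J$ is not empty. Choose $c\in J$ and put $J'=J\setminus\{c\}$. Then
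$$|I|+|J'|=2r-1-\lceil2\sigma\rceil .$$

*The family.* Define a $kG$-module $B=\bigotimes_iB_i$ by
$$B_i=\begin{cases}k&\text{if } i\in I,\\ \Lambda_i&\text{if $i$ is the head of a long block},\\ \Lambda_i/(x_i^{\lfloor q_i/2\rfloor})&\text{if $i$ is the head of a short block}.\end{cases}$$

Let $\Omega\cong\Sigma^{-1}k$ be the augmentation ideal, and represent each $y_j\in\operatorname{Ext}^1(\Omega,k)$ by a $1$-cocycle. For $j\in J'$ and $w_j\in k$, the class $\zeta_j=y_j-w_jy_c$ defines an extension
$$0\to k\xrightarrow{\ \iota_j\ }D_j\xrightarrow{\ \pi_j\ }\Omega\to0$$
whose action matrices are polynomial in $w_j$. Put $Y=B\otimes\bigotimes_{j\in J'}D_j$, with the diagonal action.

For $z\in k^I$, let $\theta_z$ be the algebra automorphism of $kG$ that fixes the variables at the heads and satisfies
$$\theta_z(x_i)=x_i+z_i\,x_{i^*}^{\,q_{i^*}/q_i}\qquad(i\in I).$$
It is well defined because $q_i$ is a power of $p$. Let $L_{(z,w)}$ be the twist of $Y$ by $\theta_z$. These modules are the fibres of a family with the required number of parameters. Twisting is an exact equivalence and $\theta_{z+z'}=\theta_z\theta_{z'}$. So it suffices to prove that $\kappa(0,w)\neq0$.

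*The product.* The class belonging to $w_j$ is $-\iota_jy_c\pi_j$ on the factor $D_j$, tensored with the identity of the other factors. Put $m=|J'|$, and let $\iota\colon B\to Y$ and $\pi\colon Y\to B\otimes\Omega^{\otimes m}\cong\Sigma^{-m}B$ be induced by the $\iota_j$ and the $\pi_j$. The product of these $m$ classes is $\pm\iota\, y_c^m\pi$.

For $i\in I$, twisting to first order in $z_i$ defines a class $\chi_i(M)\in\operatorname{Ext}^1(M,M)$ for every module $M$. It is natural for module homomorphisms. The class belonging to $z_i$ is $\chi_i(Y)$. By naturality with respect to $\iota$,
$$\kappa(0,w)=\pm\,\iota\circ\chi\, y_c^m\circ\pi,\qquad\text{where }\ \chi=\prod_{i\in I}\chi_i(B).\tag{13.1}$$

*The class $\iota\circ\chi y_c^m$ is non-zero.* By the Künneth formula,
$$\operatorname{Ext}^*_{kG}(B,B)=\bigotimes_i\operatorname{Ext}^*_{\Lambda_i}(B_i,B_i).$$
For $i\in I$ the $i$th factor is free over $k[y_i]$ on $1,u_i$. For the head of a long block it is $\Lambda_i$, in degree $0$.

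For the head of a short block, both differentials in the periodic resolution of $B_i$ act as zero on $B_i$. So the $i$th factor is $B_i$ in each degree $\ge0$. Multiplication by $y_i$ maps each degree onto the degree two higher, by periodicity, and hence does so bijectively. Thus this factor is also free over $k[y_i]$.

It follows that $\operatorname{Ext}^*(B,B)$ is a graded free module over $S=k[y_j:j\in J]$. Moreover, $\chi_i(B)=u_i\,x_{i^*}^{\,q_{i^*}/q_i}$. Therefore
$$\chi=\pm\prod_{i\in I}u_i\cdot\prod_{\text{heads }l}x_l^{\,q_l\sigma_l-1},$$
where $\sigma_l$ is the sum of the block with head $l$. The integer $q_l\sigma_l$ is at most $q_l$ for a long block and at most $\lfloor q_l/2\rfloor$ for a short one. So the displayed power of $x_l$ is non-zero on $B_l$. Hence $\chi$ is non-zero modulo the $y_j$, and it belongs to a homogeneous $S$-basis.

Put $E(M)=\operatorname{Ext}^*(B,M)[y_c^{-1}]$. The $\zeta_j$ form a regular sequence on $E(B)$. The long exact sequences for the $D_j$ therefore show that $\iota$ induces an isomorphism
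$$E(B)/(\zeta_j:j\in J')E(B)\cong E(Y).$$
Since $S/(\zeta_j:j\in J')=k[y_c]$, the image of $\chi y_c^m$ is non-zero.

*Composition with $\pi$ is injective.* By Lemma 12, $\zeta_j\otimes1_{D_j}=0$. Hence
$$\pi_j^\vee\otimes1\colon\ \Omega^\vee\otimes D_j\to D_j^\vee\otimes D_j$$
is a split monomorphism in the stable category, where $^\vee$ denotes the $k$-dual. So is the tensor product of all these maps with $1_B$. By adjunction, applying $\underline{\operatorname{Hom}}(B,\Sigma^*-)$ to this tensor product gives the map
$$-\circ\pi\colon\ \underline{\operatorname{Hom}}(B\otimes\Omega^{\otimes m},\Sigma^*Y)\to\underline{\operatorname{Hom}}(Y,\Sigma^*Y),$$
which is therefore injective. Now (13.1) gives $\kappa(0,w)\neq0$. ∎

We turn to upper bounds. A finite-dimensional $k$-algebra $\mathcal A$ is a *$g$-model* of a finite group $N$ if its simple modules are one-dimensional, its global dimension is at most $g$, and $kN\cong e\mathcal Ae$ for some idempotent $e$. The first two conditions imply that $\mathcal A$ has a projective bimodule resolution of length at most $g$. In particular, the tensor product of a $g$-model of $N$ and a $g'$-model of $N'$ is a $(g+g')$-model of $N\times N'$.

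**Lemma 14.** *Suppose that $N$ has a $g$-model, with $g\ge2$. Then:*

(a) $\operatorname{ph}(kN)\le g-1$.

(b) *If $\Gamma$ is a $p$-group of order $m$ and $H=N^m\rtimes\Gamma$ is the regular wreath product, then $\operatorname{ph}(kH)\le m(mg+1)$.*

*Proof.* (a) Since $kN$ is self-injective, any module $M$ is the kernel of a map between free modules. Apply $\mathcal Ae\otimes_{kN}-$ to this map, and let $\widetilde M$ be the kernel of the result. Then $e\widetilde M=M$. Being the kernel of a map between projective modules, $\widetilde M$ has a projective resolution of length at most $g-2$. Multiplying by $e$, we obtain a resolution of $M$ by summands of direct sums of copies of $e\mathcal A$. Apply (7.1).

(b) Put $\mathcal B=\mathcal A^{\otimes m}$ and $f=e^{\otimes m}$, so that $f\mathcal Bf=k[N^m]$. The group $\Gamma$ acts by permuting the factors. Let $Q\to\mathcal A$ be a finite-dimensional projective bimodule resolution of length at most $g$. With the usual signs, $Q^{\otimes m}\to\mathcal B$ is a $\Gamma$-equivariant resolution of length at most $mg$.

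For a $kH$-module $M$, put $\widetilde M=\mathcal Bf\otimes_{k[N^m]}M$, with the diagonal action of $\Gamma$. The augmented complex $fQ^{\otimes m}\to f\mathcal B$ is split exact as a complex of right $\mathcal B$-modules. Hence
$$fQ^{\otimes m}\otimes_{\mathcal B}\widetilde M\ \to\ f\widetilde M=M\tag{14.1}$$
is a resolution by $kH$-modules, with at most $mg+1$ terms.

As a graded bimodule, $Q$ is a summand of $\mathcal A\otimes V\otimes\mathcal A$ for some graded vector space $V$. So $Q^{\otimes m}$ is an equivariant summand of $\mathcal B\otimes V^{\otimes m}\otimes\mathcal B$. Each term of (14.1) is therefore a summand of $f\mathcal B\otimes X$, where $X=V^{\otimes m}\otimes\widetilde M$ is regarded as a $k\Gamma$-module and inflated to $H$.

The radical series of $X$ has at most $m$ layers, all with trivial action. Since $f\mathcal B$ is finite-dimensional, $h(f\mathcal B\otimes X)\le m$. Apply (7.1) again. ∎

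**15.** A *weight* on a finite $p$-group $N\neq1$ is a function $\omega\colon N\to\mathbb Q_{>0}\cup\{\infty\}$, infinite exactly at $1$, such that

1. $\omega(xy^{-1})\ge\min\{\omega(x),\omega(y)\}$;
2. $\omega([x,y])>\omega(x)+\omega(y)$ for $x,y\neq1$;
3. $\omega(x^p)=p\,\omega(x)$ whenever $x^p\ne1$.

**Lemma 16.** *Let $\omega$ be a weight on $N$, and let $b,C$ be positive integers. Suppose that the elements of order $p$ generate a subgroup of order at most $p^b$, and that $\omega(x)\le C\omega(y)$ for any two such elements $x,y$. Then $N$ has a $b(2C+1)$-model.*

*Proof.* Rescale $\omega$ so that its finite values are integers.

*The graded ring.* This step follows Jennings, Lazard and Quillen; see [Q]. Put $N_d=\{x:\omega(x)\ge d\}$. These are normal subgroups, and the quotients $\mathfrak n_d=N_d/N_{d+1}$ are elementary abelian. For $x,y\in N_d$, the Hall–Petrescu formula and conditions 2 and 3 give $(xy)^p\equiv x^py^p$ modulo $N_{pd+1}$. So taking $p$th powers induces linear maps $\mathfrak n_d\to\mathfrak n_{pd}$.

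Choose a homogeneous Jordan basis for this nilpotent operator on $\bigoplus\mathfrak n_d$, and lift the generators of its Jordan blocks to $g_1,\dots,g_s\in N$. Let $q_j$ be the order of $g_j$, and put $v_j=\omega(g_j)$. By condition 3 the $j$th block has length $\log_pq_j$, so $\prod q_j=|N|$. The elements $g_j^{q_j/p}$ have order $p$, weight $v_jq_j/p$, and independent classes. Hence
$$s\le b,\qquad\max_j v_jq_j\le C\min_j v_jq_j .\tag{16.1}$$

Put $\Lambda=kN$. Let $\Lambda^d$ be the span of the products $(x_1-1)\cdots(x_l-1)$ with $x_i\in N$ and $\sum\omega(x_i)\ge d$. This is a finite multiplicative filtration, with $\Lambda^d=\Lambda$ for $d\le0$. Its graded ring is commutative by condition 2.

The rule $x\mapsto x-1$ induces additive maps $\mathfrak n_d\to\operatorname{gr}_d\Lambda$ that respect $p$th powers. So the classes $X_j$ of the $g_j-1$ generate $\operatorname{gr}\Lambda$, and $X_j^{q_j}=0$. Comparing dimensions, we get
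$$\operatorname{gr}\Lambda=k[X_1,\dots,X_s]/(X_1^{q_1},\dots,X_s^{q_s}),\qquad\deg X_j=v_j .$$
Its top degree $T$ is less than $s\max v_jq_j$.

Resolve $k$ over $\operatorname{gr}\Lambda$ by the tensor product of the periodic resolutions. The generators in homological degree $l$ have degree at least $\frac{l-s}2\min v_jq_j$. By (16.1), they have degree greater than $T$ once $l\ge s(2C+1)$. Since the filtration is finite, this resolution lifts to a strictly exact resolution of $k$ by filtered free right $\Lambda$-modules with generators in the same degrees.

*The model.* We use a filtered form of Auslander's algebra; compare [A] and [KL]. Put
$$\mathcal A=\bigoplus_{1\le i,j\le T+1}e_j\mathcal Ae_i,\qquad e_j\mathcal Ae_i=\Lambda^{j-i}/\Lambda^j,$$
with the multiplication induced by that of $\Lambda$. Then $e_{T+1}\mathcal Ae_{T+1}=\Lambda$.

Let $M$ be a right $\Lambda$-module with a compatible decreasing filtration such that $M^d=M$ for $d\le0$. For $1\le j\le T+1$, define a right $\mathcal A$-module
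$$M^{(j)}=\bigoplus_{i=1}^{T+1}M^{j-i}/M^j .$$
This construction takes strictly exact sequences to exact sequences. It takes the free module on a generator of degree $d\ge0$ to $e_{j-d}\mathcal A$ if $d<j$, and to zero otherwise. Applying it to the resolution above, we find that $k^{(j)}$ has projective dimension less than $s(2C+1)$.

The module $k^{(j)}$ has component $k$ at each $i\ge j$ and zero elsewhere. Put $k^{(T+2)}=0$. Then the quotients $k^{(j)}/k^{(j+1)}$ are one-dimensional and have projective dimension at most $s(2C+1)$. Each $e_j\mathcal A=\Lambda^{(j)}$ is filtered by modules $k^{(j')}$, so these quotients are all the simple modules. Thus $\mathcal A$ is the required model. ∎

## Proofs of the main results

**Theorem 17.** *Let $k$ be infinite. Suppose that $G$ contains a non-trivial $p$-subgroup $A\cong\prod_{i=1}^r\mathbb Z/q_i$, with all $q_i>1$, and put $\sigma=\sum1/q_i$. Then*
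$$\operatorname{ph}(kG)\ge\min\{t+2,\ 2r-\lceil2\sigma\rceil\}.$$
*If $A$ is a Sylow subgroup, then also $\operatorname{ph}(kG)\le\min\{t+2,\,2r-1\}$.*

*Proof.* By Lemma 8 we may assume that $G=A$. Put $n=\min\{t+1,\,2r-1-\lceil2\sigma\rceil\}$. If $n=0$, the lower bound holds because the stable category is non-zero. Otherwise Lemma 13 gives a non-degenerate family with $n$ parameters, and $|k|\ge\aleph_{n-1}$. Hence $\Phi^n\ne0$ by Lemma 10.

For the upper bound, the endomorphism algebra of $\bigoplus_{j=1}^{q}k[x]/(x^j)$ has global dimension at most $2$ by [A]. It is therefore a $2$-model of $\mathbb Z/q$. Tensor products give a $2r$-model of $A$; compare [BO]. Now apply Lemma 14(a) and Proposition 6(a). ∎

Theorem 5(a) is the case $\lceil2\sigma\rceil=1$. In Theorem 5(b) we have $\lceil2\sigma\rceil=r$, and $kP$ has Loewy length $r+1$, so Proposition 6 and Lemma 8 supply the matching upper bound. The lower bound in Theorem 4 is the case $A=(\mathbb Z/p)^r$. In view of Proposition 6(a), the next result completes the proof of Theorem 4.

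**Theorem 18.** *For every field $k$ of characteristic $p$, the number $\operatorname{ph}(kG)$ is bounded by a function of the $p$-rank $r$ of $G$ alone.*

*Proof.* By Lemma 8 we may replace $G$ by a Sylow subgroup $P$. Write $K^p$ for the subgroup generated by the $p$th powers in a group $K$. We use the following facts about finite $p$-groups.

* **(F1)** A $p$-group of automorphisms of an abelian $p$-group of rank at most $r$ is generated by $r(5r-1)/2$ elements [R, Lemma 7.44].
* **(F2)** If every subgroup of $K$ is generated by $d$ elements, then $K$ has a powerful characteristic subgroup $U$ of index at most $p^{d(\lceil\log_2d\rceil+1)}$, and $|U:U^p|\le p^d$ (Lubotzky–Mann; see [DDMS, Chapter 2]).
* **(F3)** If $|K:K^p|<p^p$, then $K$ is regular. Sections of regular groups are regular. In a regular group the solutions of $x^{p^i}=1$ form a subgroup, and $[A^p,B]=[A,B]^p$ for normal subgroups $A,B$ (P. Hall; see [H, III.10]).
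* **(F4)** If $U$ is powerful, then the solutions of $x^{p^i}=1$ in $U^p$ form a subgroup [F, Theorem 1].

A maximal abelian normal subgroup of a $p$-group is its own centralizer. So by (F1), every subgroup of $P$ is generated by $d:=3r^2$ elements. Put $b=d(\lceil\log_2d\rceil+2)$. By (F2), every section $K$ of $P$ satisfies $|K:K^p|\le p^b$. In particular, sections of exponent $p$ have order at most $p^b$.

*The case $p\ge3^b$.* By (F3), $P$ is regular. Put $\Omega_i=\{x\in P:x^{p^i}=1\}$. The normal subgroup $\Omega_i/\Omega_{i-1}$ of $P/\Omega_{i-1}$ has order at most $p^b$, so it lies in the $b$th term of the upper central series.

For $x$ of order $p^i>1$, let $j(x)\in\{1,\dots,b\}$ be the least $j$ such that the class of $x$ lies in $Z_j(P/\Omega_{i-1})$. Put
$$\omega(x)=p^{-i}\,3^{-j(x)} .$$
The pairs $(i,j)$, in lexicographic order, index a central series of $P$. Since $p\ge3^b$, each step down this series multiplies $\omega$ by at least $3$. This gives conditions 1 and 2 of Section 15.

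For condition 3, let $x$ have order $p^i$ with $i\ge2$, and let $A$ be its normal closure. The quotient of $A$ by the normal closure of $x^p$ is regular and generated by elements of order dividing $p$, so it has exponent dividing $p$. Hence the normal closure of $x^p$ is $A^p$. By (F3),
$$[A^p,P,\dots,P]=[A,P,\dots,P]^p .$$
The left side lies in $\Omega_{i-2}$ exactly when $[A,P,\dots,P]$ lies in $\Omega_{i-1}$. Thus $j(x^p)=j(x)$, and $\omega$ is a weight. Lemmas 16 and 14(a), with $C=3^b$, give
$$\operatorname{ph}(kP)\le b\,(2\cdot3^b+1).$$

*The case $p<3^b$.* Here it suffices to find a bound depending on $p$ and $r$. Take $U\le P$ as in (F2), and put $K=U^p$, so that $|P:K|\le p^b$. By (F4), the sets $\Omega_i=\{x\in K:x^{p^i}=1\}$ are characteristic subgroups of $K$. Let $N$ consist of the elements of $K$ that centralize $\Omega_{i+2}/\Omega_i$ for all $i\ge0$. This is a normal subgroup of $P$.

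Each of these sections has order at most $p^{2b}$. So $N$ contains the intersection of the kernels of all homomorphisms from $K$ to the symmetric group on $p^{2b}$ letters. Since $K$ has $d$ generators, the number of such homomorphisms is bounded. Hence $m=|P:N|$ is bounded in terms of $p$ and $r$.

If $N=1$, then $\operatorname{ph}(kP)\le m$ by Proposition 6(b). Otherwise put $\omega(x)=1/\operatorname{ord}(x)$ for $1\ne x\in N$. Conditions 1 and 3 are clear. Condition 2 holds because $\omega([x,y])\ge p^2\max\{\omega(x),\omega(y)\}$ by the choice of $N$. So Lemma 16, with $C=1$, gives a $3b$-model of $N$.

By the Krasner–Kaloujnine theorem, $P$ embeds in the regular wreath product $N^m\rtimes(P/N)$. Lemmas 8 and 14(b) give
$$\operatorname{ph}(kP)\le m(3bm+1). \qquad ∎$$

**Note 19.** (1) Let $k$ have characteristic $2$ and cardinality $2^{\aleph_0}$, and let $G=(\mathbb Z/2)^4$. By Theorem 5(b), the statement $\Phi^3=0$ is equivalent to the continuum hypothesis. The same holds for $G=(\mathbb Z/7)^3$ in characteristic $7$, by Theorem 5(a).

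(2) We have not found the exact value for every group. For abelian Sylow subgroups outside the two classes of Theorem 5, the bounds of Theorem 17 can differ. For example, they give $4\le\operatorname{ph}(kG)\le5$ for $G=(\mathbb Z/3)^3$ and $|k|\ge\aleph_2$. We have made no attempt to optimize the function $\beta$.
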